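\documentclass[final,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{maincorollary*}{Main Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\jb}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\allowdisplaybreaks
\journal{preprint}

\begin{document}
\begin{frontmatter}
\title{Sharp continuous dependence and $BV$ estimates for conservation laws with space dependent L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

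\begin{abstract}
We study scalar conservation laws in $\R^d$ forced by a L\'evy noise whose coefficients depend on both the position and the solution. For $BV$ data we prove that the entropy solution is a Lipschitz function of the initial datum, the flux and the noise coefficients, uniformly in time. The flux may grow polynomially and the jump amplitude may have any Lipschitz constant. We also show that bounded variation is propagated, where only fractional estimates were known, and that the vanishing viscosity method converges at the rate $1/2$. Examples show that the distance between the noise coefficients, their spatial regularity $H^1$, and the regularity $C^{1,1}$ of the flux are optimal.
\end{abstract}
\end{frontmatter}

\section{Introduction}
The flux and the random forcing in a balance law are seldom known exactly, so one needs to know how errors in them affect the solution. We consider this question on a filtered probability space $(\Omega,\mathbb P,\mathcal F,\{\mathcal F_t\}_{t\ge0})$ satisfying the usual conditions, for the Cauchy problem
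\begin{equation}\label{eq:main}
\begin{cases}
du+\Div F(u)\,dt=\sigma(x,u)\,dW+\displaystyle\int_{|z|>0}\eta(x,u;z)\,\tilde N(dz,dt)&\text{in }\R^d\times(0,T),\\
u(0)=u_0&\text{in }\R^d.
\end{cases}
\end{equation}
Here $W=(W_i)$ is a sequence of independent $\mathcal F_t$-Brownian motions and $\sigma=(\sigma_i)$ takes values in $\ell^2$. Moreover $\tilde N(dz,dt)=N(dz,dt)-\nu(dz)\,dt$, where $N$ is an $\mathcal F_t$-Poisson random measure, independent of $W$, with L\'evy measure $\nu$.

Without noise the answer is classical. Entropy solutions are unique \cite{Kru}. For $BV$ data, a change of flux from $F$ to $G$ moves the solution by at most $t|u_0|_{BV}\|F'-G'\|_\infty$ in $L^1$ \cite{Luc}, and a viscosity $\eps$ moves it by $O(\sqrt{\eps t})$ \cite{Kuz}. Our purpose is to prove estimates of the same strength for \eqref{eq:main}.

\subsection{Balance laws with Brownian noise}
Well-posedness is due to Kim \cite{Kim} for additive noise, and to Feng and Nualart \cite{FN}, Debussche and Vovelle \cite{DV}, Chen, Ding and Karlsen \cite{CDK}, and Bauzet, Vallet and Wittbold \cite{BVW} for multiplicative noise. For $\sigma=\sigma(u)$, the paper \cite{CDK} contains a $BV$ bound, a continuous dependence estimate and an error estimate. For $\sigma=\sigma(x,u)$ it contains a fractional bound, and its Section~2 explains why a $BV$ bound appears to be out of reach even for smooth $\sigma$. Special structure can give such a bound: smooth additive noise can be subtracted from the solution, and Burgers' equation obeys one-sided estimates (cf.\ \cite{EKMS}). Chen and Pang \cite{CP} extended the continuous dependence theory to degenerate parabolic equations with space dependent flux. They point to noise depending on both $x$ and $u$ as a remaining difficulty.

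\subsection{Balance laws with L\'evy noise}
Biswas, Karlsen and Majee \cite{BKaM} proved well-posedness for jump noise. Our starting point is the theorem of Biswas, Koley and Majee \cite{BKoM}. For jump amplitudes $\eta(u;z)$ and $\hat\eta(u;z)$ and $BV$ data, it bounds the mean local $L^1$ distance of two solutions, at almost every $t$, by a multiple of the initial distance plus
\begin{equation}\label{eq:old}
t\|F'-G'\|_\infty+\Big(t\sup_k\int\frac{|\eta(k;z)-\hat\eta(k;z)|^2}{1+k^2}\,\nu(dz)\Big)^{1/2}.
\end{equation}
It assumes that $F''$ is bounded and that the amplitudes have Lipschitz constant $\lambda^*<1$, and the constant in its proof involves $\|F'\|_\infty$. For space dependent noise, \cite{BKoM} gives spatial regularity of order less than $1/2$ and no continuous dependence estimate. Koley, Majee and Vallet \cite{KMV} and Bhauryal, Koley and Vallet \cite{BKV} added Brownian noise and degenerate or fractional diffusion. Their continuous dependence estimates keep all these restrictions.

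We write the entropy formulation so that it also covers the equation
\begin{equation}\label{eq:visc}
du+\Div F(u)\,dt=\eps\Delta u\,dt+\sigma(x,u)\,dW+\int_{|z|>0}\eta(x,u;z)\,\tilde N(dz,dt),\qquad u(0)=u_0 .
\end{equation}
Let $\mathcal T$ be the class of functions $S(x,k)$ that vanish for $x$ outside a compact set and whose derivatives $\partial_x^\alpha\partial_k^jS$ are continuous for $j\le2$ and bounded for $j=2$. Put $S[w]=\int S(x,w(x))\,dx$ and
\begin{align*}
\mathcal J_zS&=S(x,k+\eta(x,k;z))-S(x,k),\\
\mathcal LS&=\int_0^kF'(r)\cdot\nabla_xS_k(x,r)\,dr+\eps\Delta_xS+\tfrac12|\sigma|^2S_{kk}+\int(\mathcal J_zS-\eta S_k)\,\nu(dz),\\
K_t(S)&=S[u_0]-S[u(t)]+\int_0^t(\mathcal LS)[u]\,ds+\int_0^t(\sigma S_k)[u]\,dW+\int_0^t\!\!\int(\mathcal J_zS)[u]\,\tilde N(dz,ds).
\end{align*}
The subscript $k$ denotes differentiation. A weight $0<\phi\le1$ will be fixed in Section~\ref{sec:prelim}.

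\begin{defi}[entropy solution]\label{def:ent}
Let $0\le\eps\le1$. A predictable $L^2(\phi\,dx)$-valued process $u$ is an \emph{$\eps$-entropy solution} if
\begin{enumerate}[label=(\arabic*)]
\item $E\int_0^T\!\int|u|^p\phi\,dx\,dt<\infty$ for $p=2,3,\dots$;
\item for all $0\le\chi\in C_c^1([0,T))$ and all $S=\psi(x)b(k)\in\mathcal T$ with $\psi\ge0$ and $b$ convex,
\begin{equation}\label{eq:ent}
-\int_0^T\chi'(t)K_t(S)\,dt\ge0\qquad\text{a.s.}
\end{equation}
\end{enumerate}
For $\eps=0$ we call $u$ an \emph{entropy solution} of \eqref{eq:main}.
\end{defi}

Integration by parts in time turns \eqref{eq:ent} into the usual entropy inequality with test function $\chi\psi$. In particular, the solutions of \cite{BKaM,BKoM} are entropy solutions in this sense. We identify processes that agree $dt\otimes d\mathbb P$-a.e., and use predictable versions inside stochastic integrals.

Inequality \eqref{eq:ent} extends to every $S\in\mathcal T$ that is convex in $k$. Indeed, for a mollifier $J_n\ge0$ it holds for $\int J_n(x-x')S(x',k)\,dx'$ by the stochastic Fubini theorem, and we may let $n\to\infty$ by dominated convergence.

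\subsection{Scope and outline}
We prove a linear continuous dependence estimate for noise that depends on both $x$ and $u$. It requires neither $\lambda^*<1$ nor bounded $F''$, and its global version does not require bounded $F'$. The supremum in time is inside the expectation. The noise term of \eqref{eq:old} is replaced by a smaller quantity, which is sharp for every L\'evy measure. The same argument gives the full $BV$ bound and the viscosity rate $1/2$.

The gain comes from the following observation. Double the space variable at scale $\delta$ and smooth the absolute value at scale $\xi$. Space dependent noise then costs $\delta^2/\xi$. The flux is usually estimated by $\xi/\delta$, and the sum is at best $\sqrt\delta$. However, the first order part of the mismatch between the two entropy fluxes is a function of one solution plus a function of the other. It disappears when these fluxes are suitably normalized. The flux thus costs only $\xi^2/\delta$, and we can take $\xi$ of order $\delta$. To obtain global estimates we also let $\xi$ depend on the position and on the solution, in a way that preserves convexity.

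The surrounding scheme is borrowed. The doubling is that of \cite{Kru,Kuz}, the comparison of an entropy solution with a viscous one comes from \cite{BVW,BKaM}, and existence is obtained from a Cauchy sequence as in \cite{DGG}.

Section~\ref{sec:prelim} states the assumptions and the main results, and Section~\ref{sec:apriori} contains a priori estimates. Sections~\ref{sec:proof} and~\ref{sec:cor} prove the continuous dependence and error estimates. The $BV$ bound is in Section~\ref{sec:bv}. Section~\ref{sec:opt} discusses optimality. It shows in particular that, unlike in the deterministic theory, the estimate is not uniform over Lipschitz or $C^{1,\alpha}$ fluxes with $\alpha<1$.

\section{Preliminaries}\label{sec:prelim}
We write $\jb x=(1+|x|^2)^{1/2}$, and regard $\Sigma=(\sigma,\eta)$ as a function of $(x,k)$ with values in the Hilbert space $\ell^2\times L^2(\nu)$, whose norm is $\|\cdot\|$. Fix $L\ge1$, an integer $m\ge0$ and finite constants $M_p$. We assume the following.
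\begin{enumerate}[label=(A.\arabic*)]
\item\label{A1} The weights $\phi,g:\R^d\to(0,1]$ are smooth, $|\nabla w|+|D^2w|\le Lw$ for $w=\phi,g$, and $\int g\phi\,dx\le L$.
\item\label{A2} $u_0$ is $\mathcal F_0$-measurable and $E\int|u_0|^p\phi\,dx\le M_p$ for $p=1,2,\dots$.
\item\label{A3} $F\in C^2(\R;\R^d)$, $F(0)=0$, $|F'(0)|\le L$ and $|F''(r)|\le L(1+|r|)^m$. If $\phi\not\equiv1$, then also $|F'|\le L$.
\item\label{A4} $\int(1\wedge|z|^2)\,\nu(dz)\le L$, the functions $\sigma,\eta$ are measurable, and
\begin{gather*}
|\sigma(x,k)|\le L(g(x)+|k|),\qquad |\eta(x,k;z)|\le L(g(x)+|k|)(1\wedge|z|),\\
\|\Sigma(x,k)-\Sigma(x,l)\|\le L|k-l|.
\end{gather*}
\item\label{A5} For each $k$, $\Sigma(\cdot,k)\in H^1_{\rm loc}$ and $\|\nabla_x\Sigma(x,k)\|\le\lambda(x)+L|k|$, where $\int\lambda^2g^{-1}\phi\,dx\le L$.
\end{enumerate}
Constants $C$ depend only on $d,T,L,m,(M_p)$ and on the exponents $p,\gamma,\theta$ where these occur. We set $\delta_0=1/(4L)$ and
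\[
\|f\|_\phi=\int|f|\phi\,dx,\qquad |f|_{BV,\phi}=\int\phi\,d|Df|,\qquad
\omega_f(\delta)=\sup_{|h|\le\delta}E\|f(\cdot+h)-f\|_\phi .
\]
If $E\|f\|_\phi<\infty$, then $\omega_f(\delta)\to0$ as $\delta\to0$.

\begin{rem}\label{rem:cases}
There are two model cases. In the \emph{local} case, $g\equiv1$ and $\phi=e^{-\jb x}$. The flux is Lipschitz and the noise need not decay. This covers all noise coefficients of \cite{BKoM}, including the space dependent ones. In the \emph{global} case, $\phi\equiv1$ and $g=\jb x^{-d-1}$. The flux may then grow polynomially. Some link between $\phi$ and $F'$ is to be expected: the solution $-x/(1-t)$ of Burgers' equation blows up, although its initial value satisfies \ref{A2} with $\phi=e^{-\jb x}$.
\end{rem}

The following facts about \eqref{eq:visc} are standard.

\begin{prop}\label{prop:visc}
Assume \ref{A1}--\ref{A4}, and let $F'$ be bounded and $0<\eps\le1$. Then \eqref{eq:visc} has a unique adapted weak solution $u$ with c\`adl\`ag paths in $L^2(\phi\,dx)$ and
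\[
E\sup_{t\le T}\int u^2\phi\,dx+E\int_0^T\!\!\int|\nabla u|^2\phi\,dx\,dt<\infty .
\]
For every $S\in\mathcal T$,
\begin{equation}\label{eq:ito}
K_t(S)=\eps\int_0^t\!\!\int S_{kk}(x,u)|\nabla u|^2\,dx\,ds .
\end{equation}
\end{prop}

Indeed, in the Gelfand triple built on $H^1(\phi\,dx)\subset L^2(\phi\,dx)$, the drift is continuous and of linear growth, and it is monotone and coercive up to a multiple of the identity. The noise is Lipschitz. Under these conditions existence and uniqueness are proved in \cite{Gy,BLZ}. Formula \eqref{eq:ito} follows by mollifying the equation in $x$, applying the It\^o--L\'evy formula, and removing the mollifier. We call such a $u$ a \emph{viscous solution}.

Now consider a second set of data $(v_0,G,\hat\Sigma)$, where $\hat\Sigma=(\hat\sigma,\hat\eta)$. For $\delta>0$ put
\begin{equation}\label{eq:xi}
\xi=\xi(y,l)=\delta\sqrt{g(y)^2+l^2},
\end{equation}
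and, with all coefficients evaluated at $(y,l)$,
\begin{align*}
e_\delta(y,l)&=\frac{|\sigma-\hat\sigma|^2}{\xi}+\int\min\Big\{\frac{|\eta-\hat\eta|^2}{\xi},\,|\eta-\hat\eta|\Big\}\,\nu(dz),\\
\mathcal E_\delta(t;v)&=E\int_0^t\!\!\int e_\delta(y,v(s,y))\phi(y)\,dy\,ds .
\end{align*}
We measure the distance between the noise coefficients along the second solution $v$ by
\[
\kappa_t=\inf\{\delta>0:\ \mathcal E_\delta(t;v)\le\delta\}.
\]

\begin{maintheorem*}[continuous dependence estimate]
Let $(u_0,F,\Sigma)$ and $(v_0,G,\hat\Sigma)$ satisfy \ref{A1}--\ref{A5}. The two problems have unique entropy solutions $u$ and $v$, and these have versions with c\`adl\`ag paths in $L^1_{\rm loc}(\R^d)$. For all $0<t\le T$,
\begin{equation}\label{eq:mainBV}
E\sup_{s\le t}\|u(s)-v(s)\|_\phi\le C\Big[E\|u_0-v_0\|_\phi+\big(1+E|v_0|_{BV,\phi}\big)\big(t\|F'-G'\|_\infty+\kappa_t\big)\Big],
\end{equation}
and
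\begin{equation}\label{eq:kappa}
\kappa_t^2\le E\int_0^t\!\!\int\frac{\|(\Sigma-\hat\Sigma)(y,v)\|^2}{\sqrt{g^2+v^2}}\,\phi\,dy\,ds\le Ct\,\sup_{y,l}\frac{\|(\Sigma-\hat\Sigma)(y,l)\|^2}{g(y)^2+l^2}.
\end{equation}
More generally, let $\gamma>0$, and let $\delta>0$ satisfy $\delta\ge\kappa_t$ and
\begin{equation}\label{eq:fluxcond}
t\,|F'(r)-G'(r)|\le\delta\qquad\text{for }|r|\le\delta^{-\gamma}.
\end{equation}
Then
\begin{equation}\label{eq:maingen}
E\sup_{s\le t}\|u(s)-v(s)\|_\phi\le C\big[E\|u_0-v_0\|_\phi+\omega_{v_0}(\delta)+\delta\big].
\end{equation}
In particular, if $|F'(r)-G'(r)|\le\mu(1+|r|)^{m+1}$ for all $r$, then \eqref{eq:mainBV} holds with $(t\mu)^\theta$ in place of $t\|F'-G'\|_\infty$, for every $0<\theta<1$.
\end{maintheorem*}

In the local case with $\sigma=\hat\sigma=0$ and $x$-independent amplitudes, \eqref{eq:mainBV} and \eqref{eq:kappa} give back the bound \eqref{eq:old}.

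\begin{maincorollary*}[error estimate]
Assume \ref{A1}--\ref{A5} and let $u$ be the entropy solution of \eqref{eq:main}. Let $u_\eps$ be any $\eps$-entropy solution with the same coefficients and an initial value $u_0^\eps$ satisfying \ref{A2}. If $0<\eps t\le\delta_0^2$ and $t\le T$, then
\[
E\esssup_{s\le t}\|u_\eps(s)-u(s)\|_\phi\le C\big[E\|u_0^\eps-u_0\|_\phi+\omega_{u_0}(\sqrt{\eps t})+\sqrt{\eps t}\,\big].
\]
For $u_0^\eps=u_0$ the right side is at most $C(1+E|u_0|_{BV,\phi})\sqrt{\eps t}$.
\end{maincorollary*}

The rate $1/2$ is already attained by the heat equation with an indicator function as initial datum.

We close the section with the entropy used in the proofs. Fix an even convex $\beta\in C^\infty(\R)$ with $\beta(r)=|r|$ for $|r|\ge1$. Then $|r|\le\beta(r)\le\max\{|r|,1\}$, $|\beta'|\le1$ and $\beta(0)>0$. It is important that we do not normalize $\beta(0)=0$. For $\mathbf p=(p_1,p')\in\R\times\R^2$ let
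\[
\Phi(\mathbf p)=|p'|\,\beta(p_1/|p'|),\qquad\Phi(p_1,0)=|p_1| .
\]
The function $(r,\xi)\mapsto\xi\beta(r/\xi)$ is convex and nondecreasing in $\xi>0$, so $\Phi$ is convex. Moreover $\Phi$ is homogeneous of degree one, smooth away from $0$ and comparable to $|\mathbf p|$. Hence $|D^j\Phi(\mathbf p)|\le C_j|\mathbf p|^{1-j}$ and
\begin{equation}\label{eq:breg}
0\le\Phi(\mathbf p+\mathbf b)-\Phi(\mathbf p)-\nabla\Phi(\mathbf p)\cdot\mathbf b\le C\min\{|\mathbf b|^2/|\mathbf p|,\,|\mathbf b|\}.
\end{equation}
For the upper bound, use Taylor's formula if $|\mathbf b|\le|\mathbf p|/2$ and the Lipschitz continuity of $\Phi$ otherwise. Our entropy is
\begin{equation}\label{eq:H}
H(y,k,l)=\Phi\big(k-l,\delta l,\delta g(y)\big)=\xi\,\beta\Big(\frac{k-l}{\xi}\Big),
\end{equation}
with $\xi$ as in \eqref{eq:xi}. It is smooth, and convex in $(k,l)$. With $\Theta=H-|k-l|$ we have
\begin{equation}\label{eq:Hprop}
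0\le\Theta\le\xi\,\mathbf 1_{\{|k-l|\le\xi\}},\qquad |k-l|+\xi\le CH,\qquad |\nabla_yH|+|\Delta_yH|\le C\delta g(y).
\end{equation}

\section{A priori estimates}\label{sec:apriori}
For $R\ge1$ let $\phi_R=\phi\,e^{-\jb x/R}$.

\begin{lem}[moments]\label{lem:mom}
Assume \ref{A1}--\ref{A4}, and let $u$ be an $\eps$-entropy solution or a viscous solution. Then $E\int|u(t)|^p\phi\,dx\le C$ for a.e.\ $t$ and $p=1,2,\dots$. In particular, viscous solutions are $\eps$-entropy solutions.
\end{lem}

\begin{proof}
By \eqref{eq:ent} or \eqref{eq:ito}, we have $ES[u(t)]\le ES[u_0]+E\int_0^t(\mathcal LS)[u]\,ds$ for a.e.\ $t$ whenever $S\in\mathcal T$ is convex in $k$. A cutoff in $x$ extends this to the functions $S=b\phi_R$ below.

For $p\ge2$ define $b=b(k)$ by $b(0)=b'(0)=0$ and $b''=(|k|\wedge n)^{p-2}$. Then $b$ is comparable to $k^2b''$, uniformly in $n$. By \ref{A4}, the viscous and noise terms of $\mathcal LS$ are at most $C(b+g)\phi_R$. The flux term is at most $b\,|\nabla\phi_R|\sup_{|r|\le|k|}|F'(r)|$. If $\phi\not\equiv1$, this is at most $Cb\phi_R$. If $\phi\equiv1$, its expected integral is $O(1/R)$ for fixed $n$, by the integrability assumed of $u$. Apply Gronwall's lemma, and let $R\to\infty$ and then $n\to\infty$.

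For $p=1$ take $b=(g(x)^2+k^2)^{1/2}$. Then
\[
b(x,k+r)-b(x,k)-rb_k(x,k)\le\frac{r^2}{2b(x,k)},\qquad |\nabla_xb|+|\Delta_xb|+\int_\R|\nabla_xb_k|\,dk\le Cg .
\]
It follows that $\mathcal LS\le Cb(1+|k|)^{m+1}\phi_R\le C(b+|k|^{m+2})\phi_R$. Use the case $p=m+2$ and Gronwall's lemma, and let $R\to\infty$.
\end{proof}

Let $\varrho(x)=c_de^{-\jb x}$ have integral one, and let $\varrho_\delta=\delta^{-d}\varrho(\cdot/\delta)$. For $0<\delta\le\delta_0$,
\begin{equation}\label{eq:rho}
\delta|\nabla\varrho_\delta|\le\varrho_\delta,\qquad\delta^2|\Delta\varrho_\delta|\le C\varrho_\delta,\qquad\int\Big(1+\frac{|h|}\delta\Big)^2e^{2L|h|}\varrho_\delta(h)\,dh\le C .
\end{equation}
By \ref{A1}, a translation by $h$ changes $\phi$ and $g$ by a factor of at most $e^{L|h|}$. Hence $C^{-1}\phi\le\varrho_\delta*\phi\le C\phi$, and
\begin{equation}\label{eq:transl}
\|f(\cdot+h)-f\|_\phi\le e^{L|h|}\,|h|\,|f|_{BV,\phi}.
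\end{equation}
Define
\[
\Lambda_\delta(f,w)=\iint|f(x)-w(y)|\,\varrho_\delta(x-y)\,\phi(y)\,dx\,dy .
\]

\begin{lem}\label{lem:Lambda}
For $0<\delta\le\delta_0$ and random functions $f,w\in L^1(\phi\,dx)$,
\begin{enumerate}[label=(\alph*)]
\item $\|f-w\|_\phi\le C\big(\Lambda_\delta(f,w)+\Lambda_\delta(w,w)\big)$;
\item $E\Lambda_\delta(f,w)\le C\big(E\|f-w\|_\phi+\omega_w(\delta)\big)$;
\item $\|w-\varrho_\delta*w\|_\phi+\delta\,|\varrho_\delta*w|_{BV,\phi}\le2\Lambda_\delta(w,w)$.
\end{enumerate}
\end{lem}

\begin{proof}
The triangle inequality for $f(x),w(x),w(y)$ gives (a), and also $\Lambda_\delta(f,w)\le C\|f-w\|_\phi+\Lambda_\delta(w,w)$. Dividing $h$ into steps of length at most $\delta$, we get
\[
E\|w(\cdot+h)-w\|_\phi\le(1+|h|/\delta)e^{L|h|}\omega_w(\delta).
\]
Together with \eqref{eq:rho} this proves (b). For (c), integrate $w(x)-w(y)$ against $\varrho_\delta(y-x)$ and $\nabla\varrho_\delta(y-x)$, and use \eqref{eq:rho}.
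\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}
In Lemma~\ref{lem:double} and Proposition~\ref{prop:key}, both sets of data satisfy \ref{A1}--\ref{A5}, $u$ is an $\eps$-entropy solution for $(u_0,F,\Sigma)$, and $v$ is a viscous solution for $(v_0,G,\hat\Sigma)$ with viscosity $\hat\eps$. The operators $\mathcal L,\mathcal J_z$ act in $(x,k)$, and their counterparts $\hat{\mathcal L},\hat{\mathcal J}_z$ act in $(y,l)$. Unless arguments are shown, $\sigma,\eta$ are evaluated at $(x,k)$ and $\hat\sigma,\hat\eta$ at $(y,l)$. We write
\[
\Psi[u,v]=\iint\Psi(x,y,u(x),v(y))\,dx\,dy,\qquad
\mathcal I_z\Psi=\Psi(x,y,k+\eta,l+\hat\eta)-\Psi(x,y,k,l).
\]
We first need a pathwise form of the doubling inequality. As in the kinetic approach of \cite{DV}, we use It\^o's product rule instead of doubling time.

\begin{lem}\label{lem:double}
Let $\Psi(x,y,k,l)$ be smooth, convex in $k$ and in $l$, and zero for $(x,y)$ outside a compact set. Suppose that $\Psi_k$, $\Psi_l$ and all their derivatives are bounded. Then almost surely, for a.e.\ $t$,
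\begin{equation}\label{eq:double}
\Psi[u(t),v(t)]\le\Psi[u_0,v_0]+\int_0^t(\mathcal G\Psi)[u,v]\,ds+\mathcal M_t,
\end{equation}
where
\begin{align*}
\mathcal G\Psi&=\mathcal L\Psi+\hat{\mathcal L}\Psi+\sigma\cdot\hat\sigma\,\Psi_{kl}+\int\mathcal J_z\hat{\mathcal J}_z\Psi\,\nu(dz),\\
\mathcal M_t&=\int_0^t(\sigma\Psi_k+\hat\sigma\Psi_l)[u,v]\,dW+\int_0^t\!\!\int(\mathcal I_z\Psi)[u,v]\,\tilde N(dz,ds).
\end{align*}
\end{lem}

\begin{proof}
Take an open ball $B$ such that $B\times B$ contains the compact set. Let $\mathbb X$ be the separable Hilbert space of all $S(x,k)$ with $\jb k^{-2}S\in H_0^{d+4}(B\times\R)$. By Sobolev embedding, the derivatives of $S$ of order at most three are bounded by a multiple of $\jb k^2\|S\|_{\mathbb X}$. The three integrands in the definition of $K_t$ therefore take values in $\mathbb X^*$, $\ell^2(\mathbb X^*)$ and $L^2(\nu;\mathbb X^*)$, with norms bounded by a multiple of $\int_B(1+|u|)^{m+4}dx$. So the functional $X_t:S\mapsto S[u(t)]$ has the form $X=Y-K$, where $Y$ is a c\`adl\`ag It\^o process in $\mathbb X^*$. Inequality \eqref{eq:ent} with $b=k^2$ shows that $\int_Bu(t)^2dx$ is essentially bounded in $t$, almost surely. The same is then true of $X$ and $K$.

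Extend $K$ by zero to $t<0$. Let $K^h=\rho_h*K$, where $\rho_h\ge0$ is a mollifier in time supported in $(0,h)$. Then $K^h$ is adapted and $C^1$, and $K^h_0=0$. Taking $\chi=\rho_h(t-\cdot)$ in \eqref{eq:ent}, we find
\[
\dot K^h_t\big(\Psi(\cdot,y,\cdot,l)\big)\ge0 .
\]
Almost surely this holds for all rational $(t,y,l)$, and hence for all $(t,y,l)$. Consequently $\dot K_t^h(S_t)\ge0$, where $S_t=\int\Psi(\cdot,y,\cdot,v(t,y))\,dy$.

For $f\in\mathbb X^*$, the function $(y,l)\mapsto f(\Psi(\cdot,y,\cdot,l))$ belongs to $\mathcal T$. Thus \eqref{eq:ito} shows that $S_t$ is an It\^o process in $\mathbb X$. With $l=v(t,y)$,
\[
dS=\int\big(\hat{\mathcal L}\Psi-\hat\eps\Psi_{ll}|\nabla v|^2\big)dy\,dt+\int\hat\sigma\Psi_l\,dy\,dW+\iint\hat{\mathcal J}_z\Psi\,dy\,\tilde N(dz,dt).
\]
Apply It\^o's product rule to the pairing of $X^h=Y-K^h$ with $S$, and drop the term $-\dot K^h(S)\le0$. This gives
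\[
X^h_t(S_t)\le\Psi[u_0,v_0]+\int_0^tdY_s(S_{s-})+\int_0^tX^h_{s-}(dS_s)+[Y,S]_t,
\]
where
\[
[Y,S]_t=\int_0^t(\sigma\cdot\hat\sigma\,\Psi_{kl})[u,v]\,ds+\int_0^t\!\!\int(\mathcal J_z\hat{\mathcal J}_z\Psi)[u,v]\,N(dz,ds).
\]
Almost surely, $X^h_t$ is bounded uniformly in $h$ and $t$, and $X^h_t\to X_t$ for a.e.\ $t$ as $h\to0$. So the drift and the predictable bracket of $\int(X^h_{s-}-X_s)(dS_s)$ tend to zero almost surely, and this integral tends to zero uniformly in probability. We may therefore replace $X^h$ by $X$. The term containing $\hat\eps\Psi_{ll}|\nabla v|^2$ is then nonpositive. Since $\mathcal I_z=\mathcal J_z+\hat{\mathcal J}_z+\mathcal J_z\hat{\mathcal J}_z$, the other terms give \eqref{eq:double}.
\end{proof}

The next proposition is the central estimate. It assumes no spatial regularity of the initial data.

\begin{prop}\label{prop:key}
Let $0<t\le T$ and $0<\delta\le\delta_0$. Assume \eqref{eq:fluxcond}, $\eps t\le\delta^2$ and $\hat\eps t\le\delta^2$. Then
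\[
E\esssup_{s\le t}\Lambda_\delta(u(s),v(s))\le CA,\qquad\text{where }A=E\Lambda_\delta(u_0,v_0)+\delta+\mathcal E_\delta(t;v).
\]
\end{prop}

\begin{proof}
\emph{Step 1: the entropy fluxes.} Let $H$ and $\Theta$ be as in \eqref{eq:H} and \eqref{eq:Hprop}. Define
\begin{align*}
Q(y,k,l)&=\sgn(k-l)\big(F(k)-F(l)\big)+\Theta F'(k)-\int_{-\infty}^k\Theta(y,r,l)F''(r)\,dr,\\
\hat Q(y,k,l)&=\sgn(k-l)\big(G(k)-G(l)\big)+\Theta G'(l)-\int_{-\infty}^l\Theta(y,k,r)G''(r)\,dr.
\end{align*}
Differentiation gives $Q_k=H_kF'(k)$ and $\hat Q_l=H_lG'(l)$. Apply Lemma~\ref{lem:double} to $\Psi=H\psi$, where $0\le\psi\in C_c^\infty(\R^{2d})$. The flux terms of $\mathcal G\Psi$ are
\[
\big(Q-Q(y,0,l)\big)\cdot\nabla_x\psi+\Div_y\big(\psi\,(\hat Q-\hat Q(y,k,0))\big),
\]
with derivatives taken at fixed $k,l$. After substituting $k=u(x)$ and $l=v(y)$, the term with $Q(y,0,l)$ integrates to zero in $x$, and the term with $\hat Q(y,k,0)$ integrates to zero in $y$. So in \eqref{eq:double} we may replace $\mathcal G\Psi$ by $\mathcal A_1+\mathcal A_2+\mathcal A_3$, where
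\begin{align*}
\mathcal A_1&=(Q-\hat Q)\cdot\nabla_x\psi+\hat Q\cdot(\nabla_x+\nabla_y)\psi+\psi\Div_y\hat Q,\\
\mathcal A_2&=\eps H\Delta_x\psi+\hat\eps\Delta_y(H\psi),\\
\mathcal A_3&=\frac\psi2\sum_iD^2\Phi(\mathbf p)[\mathbf a_i,\mathbf a_i]+\psi\int\big(\Phi(\mathbf p+\mathbf b)-\Phi(\mathbf p)-\nabla\Phi(\mathbf p)\cdot\mathbf b\big)\,\nu(dz),
\end{align*}
and
\[
\mathbf p=(k-l,\delta l,\delta g(y)),\qquad\mathbf a_i=(\sigma_i-\hat\sigma_i,\delta\hat\sigma_i,0),\qquad\mathbf b=(\eta-\hat\eta,\delta\hat\eta,0).
\]
All coefficients of $\psi$ and its derivatives grow at most polynomially in $(k,l)$, uniformly in $(x,y)$. For $\mathcal A_3$ this follows from \eqref{eq:Gamma} below, apart from the last term there, which is shown in Step~3 to be integrable. By a cutoff and Lemma~\ref{lem:mom}, we may thus take
\[
\psi(x,y)=\varrho_\delta(x-y)\phi_R(y),\qquad R\ge1/\delta .
\]
Since this $\psi$ is integrable, $\mathcal M$ is a square integrable martingale. Put
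\[
Z_s=(H\psi)[u(s),v(s)],\qquad V=(g(y)+|k|+|l|)(1+|k|+|l|)^{m+1+\lceil2/\gamma\rceil}.
\]
Lemma~\ref{lem:mom} and \ref{A1} give $E(V\psi)[u(s),v(s)]\le C$ for a.e.\ $s$. By \eqref{eq:Hprop}, $E(H\psi)[u_0,v_0]\le CA$.

\emph{Step 2: flux and viscosity.} The integrand in $Q$ is supported in $|r-l|\le\xi(y,l)$, where $\Theta\le\xi(y,l)$. On the support of the integrand in $\hat Q$ we have $|k-r|\le\xi(y,r)\le2\xi(y,k)$, because $\xi(y,\cdot)$ is $\delta$-Lipschitz. Hence both integrals are bounded by $C\delta^2V$. By \eqref{eq:Hprop}, so is $\Theta|F'(k)-F'(l)|$. The rest of $Q-\hat Q$ is
\[
\sgn(k-l)\big((F-G)(k)-(F-G)(l)\big)+\Theta\,(F'-G')(l).
\]
If $|k|+|l|\le\delta^{-\gamma}$, its modulus is at most $\delta H/t$ by \eqref{eq:fluxcond}. Otherwise $1\le\delta^2(|k|+|l|)^{2/\gamma}$, and its modulus is at most $C\delta^2V$. We obtain
\begin{equation}\label{eq:comm}
|Q-\hat Q|\le\frac\delta tH+C\delta^2V .
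\end{equation}
The same support considerations and $|\nabla_y\Theta|\le C\delta g$ give $|\Div_y\hat Q|\le C\delta V$. If $\phi\equiv1$, then $|(\nabla_x+\nabla_y)\psi|\le\delta\psi$ and $|\hat Q|\le CV$. If $\phi\not\equiv1$, then $|(\nabla_x+\nabla_y)\psi|\le C\psi$ and $|\hat Q|\le LH+C\delta^2V$. In both cases \eqref{eq:rho}, \eqref{eq:comm} and \eqref{eq:Hprop} yield
\begin{equation}\label{eq:A12}
\mathcal A_1\le C\Big(\frac Ht+\delta V\Big)\psi,\qquad
\mathcal A_2\le C\,\frac{\eps+\hat\eps}{\delta^2}H\psi\le\frac CtH\psi .
\end{equation}

\emph{Step 3: noise.} Let $w=|\eta(y,l;z)-\hat\eta(y,l;z)|$. Then $|\mathbf b|\le b_1+b_2$, where
\[
b_1=|\eta(x,k;z)-\eta(y,l;z)|+\delta|\hat\eta(y,l;z)|+w\mathbf 1_{\{w\le\xi\}},\qquad b_2=w\mathbf 1_{\{w>\xi\}} .
\]
The minimum in \eqref{eq:breg} is at most $4b_1^2/|\mathbf p|+2b_2$. Therefore $0\le\mathcal A_3\le C\Gamma\psi$, where
\[
\Gamma=\frac1H\Big(\sum_i|\mathbf a_i|^2+\int b_1^2\,d\nu\Big)+\int b_2\,d\nu .
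\]
By \ref{A4}, $\|\Sigma(x,k)-\Sigma(x,l)\|+\delta\|\hat\Sigma(y,l)\|\le CH$. Since $\xi\le CH$, it follows that
\begin{equation}\label{eq:Gamma}
\Gamma\le C\Big(H+e_\delta(y,l)+\frac{\|\Sigma(x,l)-\Sigma(y,l)\|^2}{\xi}\Big),\qquad e_\delta(y,l)\le\frac C\delta\,(g(y)+|l|).
\end{equation}
Write $x=y+h$. By \ref{A5} and continuity in $l$, for a.e.\ $(y,h)$ and all $l$,
\[
\frac{\|\Sigma(y+h,l)-\Sigma(y,l)\|^2}{\xi}\le\frac{2|h|^2}{\delta}\Big(\int_0^1\frac{\lambda(y+\tau h)^2}{g(y)}\,d\tau+L^2|l|\Big).
\]
Now $(\phi/g)(y)\le e^{2L|h|}(\phi/g)(y+\tau h)$. By \eqref{eq:rho}, the integral of the right side against $\psi$, at $l=v(y)$, is thus at most $C\delta(1+\|v\|_\phi)$. We conclude that for $s\le t$
\begin{equation}\label{eq:EGamma}
E\int_0^s(\Gamma\psi)[u,v]\,dr\le CA+C\int_0^sEZ_r\,dr .
\end{equation}

\emph{Step 4: conclusion.} Take expectations in \eqref{eq:double} and use \eqref{eq:A12} and \eqref{eq:EGamma}. This gives $EZ_s\le CA+Ct^{-1}\int_0^sEZ_r\,dr$. By Gronwall's lemma, $EZ_s\le CA$ for a.e.\ $s\le t$. With $Z^*=\esssup_{s\le t}Z_s$ and $\Gamma^*=\int_0^t(\Gamma\psi)[u,v]\,ds$, we deduce
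\[
E\Gamma^*\le CA,\qquad EZ^*\le CA+E\sup_{s\le t}|\mathcal M_s|<\infty .
\]
Because $\Phi$ is Lipschitz, the jump integrand of $\mathcal M$ can be written as $f_1+f_2$, with $f_j$ predictable and $|f_j|\le C(b_j\psi)[u,v]$. The Cauchy--Schwarz inequality gives
\[
\int f_1^2\,d\nu\le CZ\,(\Gamma\psi)[u,v],
\]
and the same bound for the squared $\ell^2$ norm of the Brownian integrand. Also $\int|f_2|\,d\nu\le C(\Gamma\psi)[u,v]$. We estimate the integral of $f_2$ by its total variation. To the rest we apply the inequality $E\sup|M|\le CE\langle M\rangle^{1/2}$, where $\langle M\rangle$ is the predictable bracket. The result is
\[
E\sup_{s\le t}|\mathcal M_s|\le CE(Z^*\Gamma^*)^{1/2}+CE\Gamma^*\le\tfrac12EZ^*+CA .
\]
Hence $EZ^*\le CA$. Since $H\ge|k-l|$, the proposition follows by monotone convergence as $R\to\infty$.
\end{proof}

Apply Proposition~\ref{prop:key} to the pairs $(u,v)$ and $(v,v)$, and use Lemma~\ref{lem:Lambda}(a),(b). Under the same hypotheses we obtain
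\begin{equation}\label{eq:star}
E\esssup_{s\le t}\|u(s)-v(s)\|_\phi\le C\big[E\|u_0-v_0\|_\phi+\omega_{v_0}(\delta)+\delta+\mathcal E_\delta(t;v)\big].
\end{equation}
If both processes are c\`adl\`ag in $L^1_{\rm loc}$ and almost surely do not jump at $t$, the essential supremum is a supremum, by lower semicontinuity of $\|\cdot\|_\phi$. This is the case for viscous solutions and their uniform limits.

\begin{proof}[Proof of the Main Theorem]
\emph{Existence and uniqueness.} If $\phi\not\equiv1$, let $F_n=F$. If $\phi\equiv1$, define $F_n$ by $F_n(0)=0$, $F_n'(0)=F'(0)$ and $F_n''=\zeta(\cdot/n)F''$, where $\zeta\in C_c(\R;[0,1])$ equals $1$ on $[-1,1]$. In both cases $F_n$ satisfies \ref{A3}, has bounded derivative, and equals $F$ on $[-n,n]$. Let $u_n$ be the viscous solution for $(u_0,F_n,\Sigma)$ with viscosity $1/n$.

For fixed $\delta\le\delta_0$ and large $n,n'$, estimate \eqref{eq:star} applies to $(u_n,u_{n'})$ with $t=T$ and $\mathcal E_\delta=0$. Thus
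\[
\limsup_{n,n'\to\infty}E\sup_{s\le T}\|u_n(s)-u_{n'}(s)\|_\phi\le C(\omega_{u_0}(\delta)+\delta).
\]
Letting $\delta\to0$, we find an adapted process $u$, c\`adl\`ag in $L^1_{\rm loc}$, with $E\sup_s\|u_n(s)-u(s)\|_\phi\to0$. By Lemma~\ref{lem:mom} and interpolation, $u_n\to u$ in $L^p(\phi\,dx\,dt\,d\mathbb P)$ for every finite $p$. The integrands in \eqref{eq:ent} are continuous in $k$ and of polynomial growth, so \eqref{eq:ent} passes to the limit and $u$ is an entropy solution. If $\tilde u$ is any entropy solution with the same data, then \eqref{eq:star} for $(\tilde u,u_n)$ shows in the same way that $u_n\to\tilde u$. Hence $\tilde u=u$.

\emph{The estimates.} Let $v_n$ be the corresponding approximations of $v$, and suppose first that $\delta\le\delta_0$. For large $n$, \eqref{eq:star} applies to $(u,v_n)$. The function $e_\delta$ is continuous in $l$ and obeys the growth bound in \eqref{eq:Gamma}. Hence $\mathcal E_\delta(t;v_n)\to\mathcal E_\delta(t;v)$. The latter is continuous and nonincreasing in $\delta$, so it is at most $\delta$ when $\delta\ge\kappa_t$. This proves \eqref{eq:maingen} for $\delta\le\delta_0$.

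Next apply \eqref{eq:star} with $\delta=\delta_0$ to $u$ and the zero solution for the data $(0,F_n,0)$. We get $E\sup_s\|u(s)\|_\phi\le C$, and likewise for $v$. So for $\delta>\delta_0$ the left side of \eqref{eq:maingen} is at most $C\delta$. In view of \eqref{eq:transl}, we may thus replace $\omega_{v_0}(\delta)$ in \eqref{eq:maingen} by $\delta E|v_0|_{BV,\phi}$, for every admissible $\delta$.

Taking $\gamma=1$ and letting $\delta$ decrease to $t\|F'-G'\|_\infty+\kappa_t$ gives \eqref{eq:mainBV}. For the last assertion of the theorem, take $\gamma=(1/\theta-1)/(m+1)$ and $\delta>\kappa_t+(2^{m+1}t\mu)^\theta$. Then either \eqref{eq:fluxcond} holds or $\delta>\delta_0$.

Finally, $\delta\,\mathcal E_\delta(t;v)$ is at most the middle term of \eqref{eq:kappa}, which proves the first inequality there. The second follows from Lemma~\ref{lem:mom}.
\end{proof}

\section{Proof of the Main Corollary}\label{sec:cor}
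Let $\delta=\sqrt{\eps t}$ and $\gamma=1$, and let $u_n$ be the approximations of $u$ constructed above. For large $n$ we have $t/n\le\delta^2$, and $F_n=F$ on $[-1/\delta,1/\delta]$. So \eqref{eq:star} applies to $(u_\eps,u_n)$, with $\mathcal E_\delta=0$. Letting $n\to\infty$ gives the first assertion, and \eqref{eq:transl} gives the second. \qed

\section{$BV$ and fractional $BV$ estimates}\label{sec:bv}
Proposition~\ref{prop:key} also shows that space dependent noise causes no loss of spatial regularity up to order one. The passage from averaged differences to $BV$ is in the spirit of \cite{BBM}.

\begin{thm}[spatial regularity]\label{thm:bv}
Assume \ref{A1}--\ref{A5}. The entropy solution of \eqref{eq:main} satisfies
\[
E\sup_{s\le T}|u(s)|_{BV,\phi}\le C\big(1+E|u_0|_{BV,\phi}\big)
\]
and, for $0<\delta\le\delta_0$,
\[
E\sup_{s\le T}\,\sup_{|h|\le\delta}\|u(s,\cdot+h)-u(s)\|_\phi\le C\big(\omega_{u_0}(\delta)+\delta\big).
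\]
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:key} to $(u_n,u_n)$, use Lemma~\ref{lem:Lambda}(b), and let $n\to\infty$. This gives
\[
E\sup_{s\le T}\Lambda_\delta(u(s),u(s))\le C(\omega_{u_0}(\delta)+\delta).
\]
By Lemma~\ref{lem:Lambda}(c) and \eqref{eq:transl}, $\|w(\cdot+h)-w\|_\phi\le C\Lambda_\delta(w,w)$ for $|h|\le\delta$. This proves the second estimate. By Lemma~\ref{lem:Lambda}(c) and lower semicontinuity of the total variation,
\[
|w|_{BV,\phi}\le2\liminf_{j\to\infty}j\,\Lambda_{1/j}(w,w).
\]
Fatou's lemma and \eqref{eq:transl} now give the first estimate.
\end{proof}

\section{Optimality}\label{sec:opt}
We begin with three examples, concerning the noise distance, assumption \ref{A5} and the exponent $\theta$.

\emph{The distance $\kappa_t$ is sharp for every L\'evy measure.} In the local case take $F=G=0$, $u_0=v_0=0$, $\hat\Sigma=0$, $\sigma=0$ and $\eta=\eta(z)\ne0$. Then $v=0$ and $u(t)=\int_0^t\!\int\eta\,\tilde N(dz,ds)$. Marcus and Rosi\'nski \cite{MR} proved that the first absolute moment of this random variable is comparable, with absolute constants, to the root $\delta$ of
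\[
t\int\min\{\eta^2/\delta^2,\,|\eta|/\delta\}\,d\nu=1 .
\]
The number $\kappa_t$ solves the same equation with $t\int\phi\,dx$ in place of $t$. So $E\|u(t)-v(t)\|_\phi$ is comparable to $\kappa_t$, uniformly in $t$, $\eta$ and $\nu$. For finite $\nu$ this is $O(t)$ as $t\to0$, whereas \eqref{eq:old} is of order $\sqrt t$.

\emph{One derivative in $L^2$ is necessary.} Let $d=1$, $\phi\equiv1$, $F(r)=r$, $u_0=0$ and $\eta=0$. Take a single Brownian motion and $\sigma=f(x)$, bounded with compact support. The solution of this linear equation is $u(t,x)=\int_0^tf(x-t+s)\,dW_s$, and
\[
E\|u(t)\|_{L^1}=\sqrt{2/\pi}\int\Big(\int_{x-t}^xf^2\Big)^{1/2}dx\ge\sqrt{2/\pi}\;t\,\|f\|_{L^2}.
\]
Applying this to $f(\cdot+h)-f$, we see that $E|u(t)|_{BV}<\infty$ forces $f\in H^1(\R)$. Conversely, $f\in H^1(\R)$ is enough for Theorem~\ref{thm:bv}.

\emph{The exponent $\theta=1$ fails for $d\ge2$.} Take $\phi\equiv1$, no noise, $G=0$ and $F(r)=(\mu r^2/2,0,\dots,0)$. Let $u_0=v_0=\sum_{j\ge1}j\,\mathbf 1_{B_j}$, where $B_j$ is the product of $(j,j+2^{-j})$ with a cube of measure $j^{-3}$ in $\R^{d-1}$. Then $u_0$ lies in $BV$ and in every $L^p$, $p<\infty$, while $\partial_{x_1}(u_0^2)$ has total mass $\sum_j2/j=\infty$. We have $v=u_0$ and $u(1)=U(\mu)$, where $U$ is the solution for $\mu=1$. If $\|U(\mu)-u_0\|_{L^1}\le C\mu$ for small $\mu$, the weak formulation gives
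\[
\Big|\frac1\mu\int_0^\mu\!\!\int U^2\partial_{x_1}\psi\,dx\,ds\Big|\le2C\|\psi\|_\infty,\qquad\psi\in C_c^\infty(\R^d).
\]
By interpolation $U(s)\to u_0$ in $L^2$ as $s\to0$. So $\partial_{x_1}(u_0^2)$ would have finite mass, a contradiction.

\medskip
The deterministic estimate involves only first derivatives of the flux, and one might hope that the constant in \eqref{eq:mainBV} does not depend on $F''$. This is false, even for additive noise that is constant in space. No modulus of continuity of $F'$ weaker than the Lipschitz one suffices.

\begin{thm}[necessity of a bound on $F''$]\label{thm:flux}
Let $\varpi:(0,\infty)\to(0,\infty)$ be nondecreasing with $\varpi(r)/r\to\infty$ as $r\to0$. Consider the local case with $d=T=1$, a single Brownian motion, and $\nu$ the unit mass at $1$. For every $M$ there are
\begin{itemize}
\item a smooth flux $F$ with bounded $F''$, $|F'|\le1$ and $|F'(r)-F'(r')|\le\varpi(|r-r'|)$,
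\item a deterministic $u_0$ with $u_0(0)=0$ and $|u_0'|\le1$, and a constant $\eta\in[-1,0]$,
\end{itemize}
such that the entropy solutions $u^\tau$ with $\sigma\equiv\tau$ satisfy
\[
\liminf_{\tau\downarrow0}\frac1\tau\,E\int_0^2|u^\tau(1,x)-u^0(1,x)|\,dx\ge M .
\]
\end{thm}

Note that here $\kappa_1^2\le\tau^2\int\phi\,dx$, independently of $M$.

\begin{proof}
Choose a smooth $1$-periodic function $a\ge1$ with mean $2$ and $\|a\|_{L^2(0,1)}\ge e\sqrt{\pi/2}\,M$. Let $c=1/j$ with $j$ a large integer, and set
\[
F(r)=c\int_0^ra(k/c)\,dk,\qquad\eta=-c .
\]
Then $|F'(r)-F'(r')|\le\min\{\|a'\|_\infty|r-r'|,\,c\|a\|_\infty\}$, so $F$ has the required properties for large $j$. Let $u_0$ be the inverse function of $F/c$. Then $0<u_0'\le1$, $u_0(0)=0$ and $u_0(2)=1$.

We work on the event that $N$ has no jump in $[0,1]$. It has probability $e^{-1}$ and is independent of $W$. On this event the noise equals $cs+\tau W_s$, and the equation for $U=u^\tau-cs-\tau W_s$ is
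\[
\partial_sU+\partial_xF(U+cs+\tau W_s)=0 .
\]
The characteristic carrying the value $k$ is
\[
X_s(k)=\frac{F(k)}c+\int_0^sF'(k+cr+\tau W_r)\,dr .
\]
For $\tau=0$ it equals $F(k+cs)/c$. Hence $\partial_kX_s\ge1/2$ as soon as $\tau\|F'''\|_\infty\sup_{s\le1}|W_s|\le1/2$. In that case $U(s,\cdot)=X_s^{-1}$ is a classical solution with bounded first and second $x$-derivatives.

This classical solution gives the entropy solution. Indeed, the viscous approximations of Section~\ref{sec:proof}, minus the noise, solve the same equation path by path with viscosity $1/n$. Their difference $w$ from $U$ obeys the usual energy inequality $\frac d{ds}\int w^2\phi\le C'\int w^2\phi+C'/n$, with $C'$ independent of $n$, and so tends to zero.

The inverse function of $u^\tau(1,\cdot)$ is therefore
\[
Y^\tau(k)=\frac{F(k-c-\tau W_1)}c+\int_0^1F'\big(k-c+cs+\tau(W_s-W_1)\big)\,ds .
\]
We have $Y^0=F/c$, so $u^0(1)=u_0$. Periodicity of $a$ and integration by parts give
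\[
\partial_\tau Y^\tau(k)\big|_{\tau=0}=-a(k/c)W_1+\int_0^1a'(k/c+s)(W_s-W_1)\,ds=-\int_0^1a(k/c+s)\,dW_s .
\]
By the implicit function theorem,
\[
\partial_\tau u^\tau(1,x)\big|_{\tau=0}=u_0'(x)\int_0^1a\big(u_0(x)/c+s\big)\,dW_s .
\]
The stochastic integral is a centered Gaussian variable with variance $\|a\|_{L^2(0,1)}^2$. By Fatou's lemma, the lower limit in the statement is at least
\[
e^{-1}\sqrt{2/\pi}\,\|a\|_{L^2(0,1)}\int_0^2u_0'\,dx\ge M.\qedhere
\]
\end{proof}

\begin{rem}
We have not determined the best H\"older exponent of continuous dependence for fluxes rougher than $C^{1,1}$. Also, for unbounded $F'$ our estimates are proved only with $\phi\equiv1$, where the weight $g$ in \eqref{eq:kappa} must be integrable.
\end{rem}

\end{document}
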